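\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

\title[Syzygy Filtrations and Loewy Length]{Syzygy Filtrations and the Loewy Length of Algebras of Finite Global Dimension}
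\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the Loewy length of a finite dimensional algebra is bounded in terms of its global dimension and its number of simple modules. Such a bound is classical in global dimension two. We extend Sen's syzygy filtered algebra from Nakayama algebras to all monomial algebras, show that boundedly many iterations lower the global dimension, and obtain a bound for monomial algebras in every global dimension. In particular, a quiver carries only finitely many monomial algebras of a given finite global dimension.

For arbitrary algebras the answer is negative. By iterating trivial extensions, we construct over every field algebras with three simple modules, global dimension three and arbitrarily large Loewy length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra of finite global dimension over a field $\K$. Three basic numbers are attached to it: the number $n$ of simple modules, the global dimension $\gldim\Lambda$, and the Loewy length $\LL(\Lambda)$. Schofield \cite{Sch} proved that the vector space dimension bounds the global dimension. The number $n$ does not, by Green's examples \cite{Gr}, and neither do $n$ and $\LL(\Lambda)$ together, by the examples of Kirkman and Kuzmanovich \cite{KK}. This paper concerns the opposite direction.

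\medskip
\noindent\textbf{Question.} \emph{Is the Loewy length of an algebra with $n$ simple modules and global dimension at most $d$ bounded by a function of $n$ and $d$?}
\medskip

Dlab and Ringel \cite{DR} showed that algebras of global dimension at most two are quasi-hereditary, and that quasi-hereditary algebras satisfy $\LL(\Lambda)\le 2^n-1$. Gustafson \cite{Gu} proved $\LL(\Lambda)\le 2n-1$ for Nakayama algebras of finite global dimension. In Green's examples the Loewy length is unbounded, but it grows with the global dimension. To our knowledge the question was open for every $d\ge3$, even for monomial algebras. It is closely tied to the problems in the survey of Happel and Zacharia \cite{HZ} on the algebras of finite global dimension with a prescribed quiver, since for a fixed quiver a bound on the Loewy length is the same as a bound on the dimension.

Our tool for monomial algebras is the syzygy filtration method of Sen \cite{Sen}. He observed that the second syzygies over a cyclic Nakayama algebra are filtered by modules obtained by cutting the quiver at the ends of the relations. These modules are the simple modules of a smaller Nakayama algebra, and homological dimensions can be computed by iterating the passage to it. We carry this construction over to monomial algebras.

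\begin{mainthm}\label{thmA}
Every monomial algebra $\Lambda$ with $n$ simple modules has a monomial subalgebra $\eps(\Lambda)$ with $n$ simple modules such that:
\begin{enumerate}[label=\roman*)]
\item the second syzygies of the simple $\Lambda$-modules are induced from $\eps(\Lambda)$;
\item $\LL(\Lambda)\le n\cdot\LL(\eps(\Lambda))$;
\item $\gldim\eps(\Lambda)\le\gldim\Lambda\le\gldim\eps(\Lambda)+1$;
\item $\gldim\Lambda$ is finite if and only if some iterate $\eps^k(\Lambda)$ is semisimple.
\end{enumerate}
\end{mainthm}

In contrast with the Nakayama case, a single step need not lower the global dimension. We find a second invariant which drops whenever the global dimension does not, and this answers the question for monomial algebras.

\begin{mainthm}\label{thmB}
Put $L(1,d)=1$ and $L(n,d)=n^{\,d\,L(n-1,d)}$. A monomial algebra with $n$ simple modules and global dimension at most $d$ has Loewy length at most $L(n,d)$. Hence a quiver has only finitely many admissible monomial ideals whose quotient has global dimension at most $d$.
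\end{mainthm}

In general the answer is negative, already in the first open case.

\begin{mainthm}\label{thmC}
Over every field there are bound quiver algebras with three simple modules, global dimension three and arbitrarily large Loewy length. Consequently, for $n\ge3$, the question has a positive answer if and only if $d\le2$.
\end{mainthm}

For Theorem \ref{thmC} we go from an algebra to a trivial extension of it. The syzygies of the larger algebra are again built from induced modules, but the modules used for the extension are chosen so that the global dimension stays at most three.

Several ingredients have predecessors. The description of syzygies by paths goes back to Zimmermann Huisgen \cite{ZH}. Other reductions for monomial and Nakayama algebras appear in \cite{BFGZ,CY}, and Anick \cite{An} studied how finite global dimension restricts the growth of connected graded monomial algebras. Syzygy filtrations of Nakayama algebras were reversed by Sen, Todorov and Zhu \cite{STZ}. Subsection \ref{sub:pairs} is a special case of the homological algebra of trivial extensions \cite{FGR}, and a related way to build algebras of finite global dimension is due to Orlov \cite{Or}. The linear forms of Subsection \ref{sub:vectors} are stability weights in the sense of King \cite{Ki}. Apart from standard homological algebra, the only quoted result used in a proof is the bound of Dlab and Ringel.

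In Section \ref{sec2} we define $\eps(\Lambda)$ and establish its basic properties. Theorems \ref{thmA} and \ref{thmB} are completed in Section \ref{sec3}. Section \ref{sec4}, which can be read independently, contains the proof of Theorem \ref{thmC} and ends with the cases that remain open.

\section{Syzygy Filtered Algebras}\label{sec2}

We first fix notation. All algebras and modules are finite dimensional over $\K$, and $\pdim0=-\infty$. Paths are composed from left to right. The length of a path $p$ is $|p|$.

In Sections \ref{sec2} and \ref{sec3}, $\Lambda=\K Q/I$ is a monomial algebra, that is, $I$ is an admissible ideal generated by paths. The quiver $Q$ has $n$ vertices, and modules are right modules. The paths outside $I$ are called \emph{nonzero}, and they form a basis of $\Lambda$. A \emph{minimal relation} is a path in $I$ all of whose proper subpaths are nonzero.

\subsection{Syzygies of paths}

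Let $p$ be a nontrivial nonzero path ending at $v$. Let $R(p)$ be the set of nonzero paths $q$ starting at $v$ such that $pq=0$ and $pq'\neq0$ for every proper prefix $q'$ of $q$. The kernel of the projective cover $e_v\Lambda\to p\Lambda$ is spanned by paths, and each of them has exactly one prefix in $R(p)$. Therefore
\begin{equation}\label{eq:syz}
\Omega(p\Lambda)=\bigoplus_{q\in R(p)}q\Lambda,\qquad\qquad \rad\Lambda=\bigoplus_{\alpha\text{ arrow}}\alpha\Lambda .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $U$ be a set of vertices, and let $\Lambda_U$ be the monomial algebra spanned by the nonzero paths with all vertices in $U$. Then $\gldim\Lambda_U\le\gldim\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\gldim\Lambda$ is finite. For a path $p$ of $\Lambda_U$, the set $R(p)$ formed in $\Lambda_U$ is a subset of the set $R(p)$ formed in $\Lambda$. By \eqref{eq:syz} and induction on $\pdim p\Lambda$ we get $\pdim p\Lambda_U\le\pdim p\Lambda$. Now apply this to the arrows.
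\end{proof}

\subsection{The syzygy filtered algebra and the base set}

\begin{definition}
An arrow is \emph{terminal} if it is the last arrow of a minimal relation, and \emph{free} otherwise. A path, possibly trivial, is \emph{free} if all its arrows are free. A \emph{block} is a nonzero path consisting of a free path followed by one terminal arrow.

The \emph{syzygy filtered algebra} $\eps(\Lambda)$ is the subalgebra of $\Lambda$ spanned by the trivial paths and the nonzero paths whose last arrow is terminal.
\end{definition}

A nonzero path ending in a terminal arrow factors uniquely into blocks. Hence $\eps(\Lambda)$ is a monomial algebra with the same vertices as $\Lambda$, and its arrows are the blocks. So we can define $\eps^0(\Lambda)=\Lambda$ and $\eps^{k+1}(\Lambda)=\eps(\eps^k(\Lambda))$.

If $p$ is a nonzero path and $\alpha$ is a free arrow starting where $p$ ends, then $p\alpha\ne0$. Indeed, a minimal relation inside $p\alpha$ would have to end in $\alpha$. In particular all free paths are nonzero. As $\Lambda$ is finite dimensional, the free arrows form no oriented cycle, so free paths have length at most $n-1$.

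\begin{proposition}\label{prop:ind}
The functor $F=-\otimes_{\eps(\Lambda)}\Lambda$ is exact, and $\pdim_\Lambda F(N)=\pdim_{\eps(\Lambda)}N$ for every $\eps(\Lambda)$-module $N$. If $q$ is a nonzero path ending in a terminal arrow, then $F(q\,\eps(\Lambda))\cong q\Lambda$.
\end{proposition}

\begin{proof}
Every nonzero path is uniquely a product $qu$ with $q$ a basis path of $\eps(\Lambda)$ and $u$ free. Conversely, every composable product of this form is nonzero. Thus, as a left $\eps(\Lambda)$-module,
\[
\Lambda=\bigoplus_{u\text{ free}}\eps(\Lambda)\,u,\qquad \eps(\Lambda)\,u\cong\eps(\Lambda)\,e_{s(u)},
\]
where $s(u)$ is the source of $u$. This module is projective, so $F$ is exact. We have $F(e_v\eps(\Lambda))=e_v\Lambda$ and $\rad\eps(\Lambda)\subseteq\rad\Lambda$. Hence $F$ sends minimal projective resolutions to minimal projective resolutions of the same length. For the last claim, apply $F$ to the inclusion $q\,\eps(\Lambda)\subseteq e_{s(q)}\eps(\Lambda)$.
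\end{proof}

\begin{definition}
The \emph{base set} of $\Lambda$ consists of the modules $\Delta_v$ obtained by applying $F$ to the simple $\eps(\Lambda)$-modules, one for each vertex $v$.
\end{definition}

The module $\Delta_v$ has as a basis the free paths starting at $v$, and terminal arrows act on it by zero. Since $F$ is exact, every induced module is filtered by the base set. We can now prove the first three parts of Theorem \ref{thmA}.

\begin{proposition}\label{prop:A}
Statements i), ii) and iii) of Theorem \ref{thmA} hold.
\end{proposition}

\begin{proof}
i) By \eqref{eq:syz}, the second syzygy of a simple module is a direct sum of modules $q\Lambda$ with $q\in R(\alpha)$ for an arrow $\alpha$. Here $\alpha q$ is a minimal relation, so $q$ ends in a terminal arrow and Proposition \ref{prop:ind} applies.

ii) A nonzero path is a product of at most $\LL(\eps(\Lambda))-1$ blocks, each of length at most $n$, followed by a free path of length at most $n-1$. So its length is less than $n\cdot\LL(\eps(\Lambda))$.

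iii) By Proposition \ref{prop:ind}, $\gldim\eps(\Lambda)=\max_v\pdim\Delta_v\le\gldim\Lambda$. For the simple $\Lambda$-module $S_v$ there is an exact sequence
\[
0\to\bigoplus_{\alpha\colon v\to w\text{ free}}\Delta_w\to\Delta_v\to S_v\to0,
\]
which gives the other inequality.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\Lambda$ be a cyclic Nakayama algebra, and let $e$ be the sum of the idempotents at the targets of the terminal arrows. The modules $\Delta_v$ at these vertices form the base set of \cite{Sen}, and $e\,\eps(\Lambda)\,e=e\Lambda e$ is the syzygy filtered algebra defined there.
\end{example}

\begin{example}\label{ex:nodrop}
Consider the quiver
\[
1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4\xrightarrow{\delta}5,\qquad 6\xrightarrow{\zeta}2,
\]
with the relations $\alpha\beta\gamma\delta$ and $\zeta\beta$. The terminal arrows are $\beta$ and $\delta$, and the blocks are $\beta,\alpha\beta,\delta,\gamma\delta$. The only minimal relation of $\eps(\Lambda)$ is $(\alpha\beta)(\gamma\delta)$. Both $\Lambda$ and $\eps(\Lambda)$ have global dimension two.
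\end{example}

\section{Applications of Syzygy Filtered Algebras}\label{sec3}

\subsection{Results about global dimension}

In this subsection we assume that $1\le d=\gldim\Lambda<\infty$. For a nontrivial nonzero path $p$, the module $p\Lambda$ is a submodule of a projective module. Hence
\begin{equation}\label{eq:bounds}
\pdim p\Lambda\le d-1,\qquad \pdim\Omega(p\Lambda)\le\pdim p\Lambda-1\le d-2 .
\end{equation}

\begin{definition}
A nontrivial nonzero path $p$ is \emph{heavy} if $\pdim p\Lambda=d-1$. It is \emph{critical} if it is heavy and none of its nontrivial proper suffixes is heavy. We write $r(\Lambda)$ for the maximal length of a critical path.
\end{definition}

By \eqref{eq:syz} some arrow is heavy, and a heavy arrow is critical. So $r(\Lambda)\ge1$.

\begin{lemma}\label{lem:heavy}
Let $p=p'p''$ be a nonzero path with $p'$ and $p''$ nontrivial.
\begin{enumerate}[label=\roman*)]
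\item If $p''$ is heavy, then $p$ is heavy.
\item If $p$ is heavy, then $p'$ or $p''$ is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $p'$ gives an exact sequence
\[
0\to C\to p''\Lambda\to p\Lambda\to0,\qquad C=p''\Lambda\cap\Omega(p'\Lambda).
\]
Since $p\neq0$, no element of $R(p')$ is a prefix of $p''$. So $C$ is the direct sum of the modules $q\Lambda$ for those $q\in R(p')$ which have $p''$ as a prefix. Thus $C$ is a direct summand of $\Omega(p'\Lambda)$, and $\pdim C\le\pdim p'\Lambda-1\le d-2$. The inequality $\pdim p''\Lambda\le\max\{\pdim C,\pdim p\Lambda\}$ gives i). The inequality $\pdim p\Lambda\le\max\{\pdim p''\Lambda,\pdim C+1\}$ gives ii).
\end{proof}

\begin{proposition}\label{prop:crit}
Let $p$ be a critical path with source $v$. Then:
\begin{enumerate}[label=\roman*)]
\item $up\neq0$ for every nonzero path $u$ ending at $v$;
\item the first arrow of $p$ is free;
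\item $p$ does not return to $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Suppose that $up=0$. Then $u$ is nontrivial, and some prefix $p'$ of $p$ lies in $R(u)$. By \eqref{eq:syz} and \eqref{eq:bounds}, $\pdim p'\Lambda\le d-2$. So $p'$ is not heavy, and $p=p'p''$ with $p''$ nontrivial. By Lemma \ref{lem:heavy} ii) the suffix $p''$ is heavy, a contradiction.

ii) If $\alpha$ is terminal, then $u\alpha=0$ for some nonzero path $u$ ending at the source of $\alpha$. By i), $p$ cannot begin with $\alpha$.

iii) Suppose that a nontrivial prefix $c$ of $p$ ends at $v$. By i), $uc\neq0$ for every nonzero path $u$ ending at $v$. Then all powers of $c$ are nonzero, which is impossible.
\end{proof}

The next result replaces the reduction of the global dimension by two in \cite{Sen}.

\begin{theorem}\label{thm:drop}
If $\gldim\eps(\Lambda)=\gldim\Lambda$, then $r(\eps(\Lambda))\le r(\Lambda)-1$.
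\end{theorem}

\begin{proof}
By Proposition \ref{prop:ind} and the hypothesis, a product of blocks is heavy in $\eps(\Lambda)$ if and only if it is heavy in $\Lambda$. Let $q=q_1\cdots q_j$ be a critical path of $\eps(\Lambda)$, where the $q_i$ are blocks. Let $p$ be the shortest suffix of $q$, now regarded as a path in $Q$, that is heavy. Then $p$ is a critical path of $\Lambda$.

We claim that $p$ contains the last arrow of $q_1$. Otherwise $j\ge2$ and $p$ is a suffix of $q_2\cdots q_j$. Then $q_2\cdots q_j$ is heavy by Lemma \ref{lem:heavy} i), which contradicts the choice of $q$.

So $p$ contains the last arrows of all $j$ blocks, and these are terminal. The first arrow of $p$ is free by Proposition \ref{prop:crit} ii). Hence $|p|\ge j+1$.
\end{proof}

In Example \ref{ex:nodrop} the critical paths of $\Lambda$ are $\zeta,\alpha,\alpha\beta,\alpha\beta\gamma$, and the only critical path of $\eps(\Lambda)$ is the block $\alpha\beta$. So $r$ drops from three to one.

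\begin{corollary}\label{cor:drop}
If $k\ge r(\Lambda)$, then $\gldim\eps^k(\Lambda)<\gldim\Lambda$.
\end{corollary}

\begin{proof}
The global dimensions of the iterates do not increase. If they were equal up to the $k$-th one, Theorem \ref{thm:drop} would give $1\le r(\eps^k(\Lambda))\le r(\Lambda)-k\le0$.
\end{proof}

This completes the proof of Theorem \ref{thmA}. If $\gldim\Lambda$ is finite, repeated use of Corollary \ref{cor:drop} leads to an iterate of global dimension zero. Conversely, if $\eps^k(\Lambda)$ is semisimple, then $\gldim\Lambda\le k$ by part iii).

\subsection{Results about Loewy length}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use induction on $n$. If $n=1$, Proposition \ref{prop:crit} iii) shows that there is no critical path. So $\Lambda=\K$.

Let $n\ge2$ and put $\rho=L(n-1,d)$. Let $\Gamma$ be any monomial algebra with $n$ vertices and $1\le\gldim\Gamma\le d$. Take a critical path of $\Gamma$ with source $v$, and let $U$ be the set of the other vertices. By Proposition \ref{prop:crit} iii), this path is an arrow followed by a nonzero path of $\Gamma_U$. Lemma \ref{lem:sub} and the induction hypothesis give $\LL(\Gamma_U)\le\rho$, and therefore $r(\Gamma)\le\rho$.

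This applies to every iterate $\eps^k(\Lambda)$ that is not semisimple. By Corollary \ref{cor:drop}, any $\rho$ consecutive steps lower a positive global dimension. Hence $\eps^{d\rho}(\Lambda)$ is semisimple, and Theorem \ref{thmA} ii) gives $\LL(\Lambda)\le n^{d\rho}=L(n,d)$.

Finally, the ideal $I$ contains all paths of length $L(n,d)$. A given quiver has only finitely many monomial ideals with this property.
\end{proof}

\begin{remark}
Happel and Zacharia \cite{HZ} ask which quivers carry an algebra of a prescribed global dimension $d\ge3$; see also \cite{Po}. For monomial ideals, Theorem \ref{thmB} and \eqref{eq:syz} reduce this to a finite computation. Theorem \ref{thmB} also shows that the monomial algebras of finite global dimension on a given quiver have bounded dimension if and only if they have bounded global dimension.
\end{remark}

\section{Iterated Trivial Extensions}\label{sec4}

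We now drop the assumption that algebras are monomial. Unless a side is specified, modules in this section are left modules.

\subsection{Extensions by orthogonal pairs}\label{sub:pairs}

\begin{definition}
An \emph{orthogonal pair} over $\Lambda$ consists of a left module $X$ and a right module $Y$, both of projective dimension at most one, such that
\[
Y\otimes_\Lambda X=0=\Tor_1^\Lambda(Y,X).
\]
\end{definition}

Fix such a pair. Let $M=X\otimes_\K Y$, and let $\Lambda'=\Lambda\oplus M$ be the trivial extension, in which $M$ is an ideal with $M^2=0$. Then $\Lambda$ is both a subalgebra and a quotient of $\Lambda'$, and the two algebras have the same simple modules. We regard $\Lambda$-modules as $\Lambda'$-modules annihilated by $M$. Put
\[
F(N)=\Lambda'\otimes_\Lambda N=N\oplus(M\otimes_\Lambda N).
\]
As in Section \ref{sec2}, syzygies over $\Lambda'$ are controlled by induced modules.

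\begin{proposition}\label{prop:gl}
We have $F(X)=X$ and $\pdim_{\Lambda'}X\le1$. For every simple module $S$ there are $a,b\ge0$ and an exact sequence of $\Lambda'$-modules
\begin{equation}\label{eq:four}
0\to X^a\to F(\Omega_\Lambda S)\to\Omega_{\Lambda'}S\to X^b\to0 .
\end{equation}
Moreover $\gldim\Lambda'\le\max\{\gldim\Lambda,3\}$.
\end{proposition}

\begin{proof}
For $i\ge1$ we have $\Tor_i^\Lambda(\Lambda',N)=X\otimes_\K\Tor_i^\Lambda(Y,N)$, which is zero for $i\geq 2$. So if $\Tor_1^\Lambda(Y,N)=0$, then $F$ takes a projective resolution of $N$ to one of $F(N)$, and $\pdim_{\Lambda'}F(N)\le\pdim_\Lambda N$. This applies to $N=X$, for which $F(X)=X$. It also applies to $N=\Omega_\Lambda S$, because $\Tor_2^\Lambda(Y,S)=0$.

Let $P$ be the projective cover of $S$ over $\Lambda$. Then $F(P)$ is its projective cover over $\Lambda'$, and $\Omega_{\Lambda'}S=\Omega_\Lambda S\oplus(M\otimes_\Lambda P)$. The natural map $F(\Omega_\Lambda S)\to\Omega_{\Lambda'}S$ has kernel $X\otimes_\K\Tor_1^\Lambda(Y,S)$ and cokernel $X\otimes_\K(Y\otimes_\Lambda S)$. Both are annihilated by $M$. This gives \eqref{eq:four}, and hence $\pdim_{\Lambda'}\Omega_{\Lambda'}S\le\max\{\pdim_\Lambda\Omega_\Lambda S,2\}$.
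\end{proof}

To repeat the step we need many $\Lambda'$-modules of projective dimension at most one. We obtain them by deforming induced modules.

\begin{proposition}\label{prop:lift}
Let $N$ be a $\Lambda$-module with $\pdim_\Lambda N\le1$ and $\Tor_1^\Lambda(Y,N)=0$, and let
\[
0\to M\otimes_\Lambda N\to N'\to N\to0
\]
be any exact sequence of $\Lambda$-modules. Let $M$ act on $N'$ through the map $M\otimes_\Lambda N'\to M\otimes_\Lambda N\subseteq N'$. Then $N'$ is a $\Lambda'$-module with $MN'=M\otimes_\Lambda N$ and $\pdim_{\Lambda'}N'\le1$.
\end{proposition}

\begin{proof}
The action is $\Lambda$-bilinear and annihilates $M\otimes_\Lambda N$, so it defines a $\Lambda'$-module with $MN'=M\otimes_\Lambda N$.

Take a projective resolution $0\to P_1\to P_0\to N\to0$, and lift $P_0\to N$ to a $\Lambda$-linear map $f\colon P_0\to N'$. It extends to a surjection $\pi\colon F(P_0)\to N'$ whose restriction to $M\otimes_\Lambda P_0$ is the canonical map onto $M\otimes_\Lambda N$. Since $f(P_1)\subseteq M\otimes_\Lambda N$, the restriction $f|_{P_1}$ lifts to a map $\xi\colon P_1\to M\otimes_\Lambda P_0$. The map $z\mapsto(z,-\xi(z))$ from $P_1$ to $\ker\pi$ extends to a $\Lambda'$-linear map $F(P_1)\to\ker\pi$.

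As a map $F(P_1)\to F(P_0)$ it is triangular, with diagonal entries $P_1\to P_0$ and $M\otimes_\Lambda P_1\to M\otimes_\Lambda P_0$. Both are injective, the second because $\Tor_1^\Lambda(Y,N)=0$. Their cokernels are $N$ and $M\otimes_\Lambda N$. Comparing dimensions gives $F(P_1)\cong\ker\pi$.
\end{proof}

\subsection{Dimension vectors}\label{sub:vectors}

We choose the numerical data of the orthogonal pairs in advance. Let $C_0\subseteq\mathbb Q^3$ be the set of vectors with positive coordinates.

\begin{lemma}\label{lem:num}
There are vectors $d_k\in\mathbb Z^3$ and linear forms
\[
y_k(v)=a_kv_1+b_kv_2-c_kv_3\qquad(k\ge1),
\]
with $a_k,b_k,c_k$ positive integers, such that for the open cones
\[
C_k=\{v\in\mathbb Q^3\mid y_k(v)>0,\ \ v-y_k(v)\,d_k\in C_{k-1}\}
\]
we have
\begin{equation}\label{eq:num}
d_k\in C_{k-1},\qquad y_k(d_k)=0,\qquad y_l(d_k)>0\ \text{ for }l>k.
\end{equation}
\end{lemma}

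\begin{proof}
Start with $d_1=(1,1,1)$ and $y_1(v)=v_1+v_2-2v_3$. Suppose that the data are chosen up to the index $k$. Choose a basis $d_k,u,w$ of $\mathbb Q^3$ with $y_k(u)=0$ and $y_k(w)=1$. Its dual basis has the form $f,g,y_k$. For a rational number $0<s<1$ put
\[
d=d_k+s\,u+(s^2-s^3)\,w,\qquad y=y_k-s\,g+s^3f .
\]
Then $y(d)=0$, $y(d_k)=s^3>0$ and $y_k(d)=s^2-s^3>0$.

As $s$ tends to zero, $d-y_k(d)d_k$ tends to $d_k$, which lies in the open set $C_{k-1}$. So $d\in C_k$ for small $s$. Also $y$ tends to $y_k$. So for small $s$ the coefficients of $y$ have the required signs, and $y(d_j)>0$ for all $j<k$. Take for $d_{k+1}$ and $y_{k+1}$ positive multiples of $d$ and $y$ that are integral.
\end{proof}

\subsection{Modules of maximal rank}

Fix $m\ge1$. We define a path algebra $H$ with vertices $1,2,3$, all of whose arrows go from $1$ or $2$ to $3$. For $1\le l\le m$ let $\varphi_l$ be a matrix with $a_l+b_l$ rows and $c_l$ columns. The entries of its first $a_l$ rows are arrows $1\to3$, and those of its last $b_l$ rows are arrows $2\to3$. All entries of $\varphi_1,\dots,\varphi_m$ are distinct, and they are all the arrows of $H$. The algebra $H$ is hereditary.

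We consider algebras $\Lambda=H\oplus I$, where $H$ is a unital subalgebra and $I$ is a nilpotent ideal. For a $\Lambda$-module $N$, left multiplication by $\varphi_l$ is a linear map
\[
\varphi_l(N)\colon(e_3N)^{c_l}\to(e_1N)^{a_l}\oplus(e_2N)^{b_l}.
\]
With $\dv N=(\dim e_iN)_{i=1,2,3}$ we have
\begin{equation}\label{eq:index}
\dim\coker\varphi_l(N)-\dim\ker\varphi_l(N)=y_l(\dv N).
\end{equation}
We say that a linear map has \emph{maximal rank} if it is injective or surjective.

For an extension $0\to L\to N'\to N\to0$, the snake lemma gives connecting maps
\[
\delta_l\colon\ker\varphi_l(N)\to\coker\varphi_l(L).
\]
They depend only on the class of the extension, and they are natural in $L$ and $N$. The next lemma says that they can be prescribed freely.

\begin{lemma}\label{lem:free}
Let $N$ be a $\Lambda$-module with $\pdim N\le1$. Let $\mathcal L\subseteq\{1,\dots,m\}$ be such that $\varphi_l(IN)$ is injective for all $l\in\mathcal L$. Then for every $\Lambda$-module $L$ the map
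\[
(\delta_l)_l\colon\ \Ext^1_\Lambda(N,L)\to\bigoplus_{l\in\mathcal L}\Hom_\K\bigl(\ker\varphi_l(N),\coker\varphi_l(L)\bigr)
\]
is surjective.
\end{lemma}

\begin{proof}
Both sides are right exact functors of $L$; for the left side this uses $\pdim N\le1$. By induction on the length of $L$ we may assume that $L$ is simple. Then $IL=0$.

Put $T=N/IN$. For each $l\in\mathcal L$ choose an arbitrary linear map
\[
h_l\colon(e_3T)^{c_l}\to(e_1L)^{a_l}\oplus(e_2L)^{b_l},
\]
and put $h_l=0$ for the other $l$. Define an $H$-module structure on $L\oplus T$ as follows. Each arrow acts on $L$ and on $T$ as before, and its component from $T$ to $L$ is the entry of $h_l$ at the position which the arrow occupies in $\varphi_l$. This is possible because the arrows are distinct and $H$ has no relations. We get an extension of $T$ by $L$ whose $l$-th connecting map is induced by $h_l$. So every family of linear maps $\ker\varphi_l(T)\to\coker\varphi_l(L)$, $l\in\mathcal L$, occurs.

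Regard this as an extension of $\Lambda$-modules and pull it back along $N\to T$. The connecting maps are then composed with the maps $\ker\varphi_l(N)\to\ker\varphi_l(T)$. These are injective, since $\ker\varphi_l(IN)=0$. The claim follows.
\end{proof}

\subsection{Algebras of global dimension three}

\begin{proposition}\label{prop:main}
For $0\le k\le m$ there is an algebra $\Lambda_k=H\oplus I_k$, with $I_k$ a nilpotent ideal, such that:
\begin{enumerate}[label=\roman*)]
\item $\gldim\Lambda_k\le3$;
\item $\varphi_l(\Lambda_k)$ is injective for $k<l\le m$;
\item for every $v\in C_k\cap\mathbb Z^3$ there is a $\Lambda_k$-module $N$ with
\[
\dv N=v,\qquad\pdim N\le1,\qquad\LL(N)\ge k+1,
\]
such that, for $k<l\le m$, the map $\varphi_l(N)$ has maximal rank and the map $\varphi_l(I_kN)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda_0=H$ and $I_0=0$. Then i) is clear. We have $e_3H=\K e_3$, and the first row of $\varphi_l$ consists of distinct arrows, so ii) holds. For iii), take vector spaces of dimensions $v_1,v_2,v_3$. The actions of the arrows can be chosen so that $\varphi_1(N),\dots,\varphi_m(N)$ are any prescribed linear maps, and we choose maps of maximal rank.

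Now let $1\le k\le m$, and suppose that $\Lambda=\Lambda_{k-1}$ has been constructed. We divide the induction step into three parts.

\smallskip
\emph{The orthogonal pair.} Since $d_k\in C_{k-1}$, property iii) for $\Lambda$ gives a module $X$ with dimension vector $d_k$, with $\pdim X\le1$ and $\LL(X)\ge k$. By \eqref{eq:num}, \eqref{eq:index} and maximality of the ranks,
\begin{equation}\label{eq:X}
\varphi_k(X)\text{ is bijective, and }\varphi_l(X)\text{ is injective for }k<l\le m .
\end{equation}
By ii), $\varphi_k(\Lambda)$ is an injective homomorphism between projective right $\Lambda$-modules. Let $Y$ be its cokernel. Then $\pdim Y\le1$, and for every left module $N$,
\[
Y\otimes_\Lambda N=\coker\varphi_k(N),\qquad\Tor_1^\Lambda(Y,N)=\ker\varphi_k(N).
\]
So $(X,Y)$ is an orthogonal pair.

\smallskip
\emph{The algebra.} Put $M=X\otimes_\K Y$, let $\Lambda_k=\Lambda\oplus M$ be the trivial extension, and put $I_k=I_{k-1}\oplus M$. This ideal is nilpotent. Property i) follows from Proposition \ref{prop:gl}. As a left $H$-module, $\Lambda_k$ is the direct sum of $\Lambda$ and copies of $X$. So ii) follows from \eqref{eq:X}.

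\smallskip
\emph{The modules.} Let $v\in C_k\cap\mathbb Z^3$ and put $t=y_k(v)>0$. Then $v-td_k\in C_{k-1}\cap\mathbb Z^3$. Let $N$ be a $\Lambda$-module as in iii) for this vector. We have $y_k(\dv N)=t>0$, and $\varphi_k(N)$ has maximal rank. So $\varphi_k(N)$ is injective with cokernel of dimension $t$. Therefore
\[
\Tor_1^\Lambda(Y,N)=0,\qquad L:=M\otimes_\Lambda N\cong X^t .
\]
By Lemma \ref{lem:free} there is an extension $0\to L\to N'\to N\to0$ of $\Lambda$-modules such that $\delta_l$ has maximal rank for all $k<l\le m$. By Proposition \ref{prop:lift}, $N'$ is a $\Lambda_k$-module of projective dimension at most one with $MN'=L$. Its dimension vector is $v$. Since $M\subseteq\rad\Lambda_k$, the radical of $N'$ contains $X$, and so $\LL(N')\ge\LL(X)+1\ge k+1$.

Let $k<l\le m$. By \eqref{eq:X} the map $\varphi_l(L)$ is injective, so the snake lemma gives an exact sequence
\begin{multline*}
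0\to\ker\varphi_l(N')\to\ker\varphi_l(N)\xrightarrow{\ \delta_l\ }\coker\varphi_l(L)\\
\to\coker\varphi_l(N')\to\coker\varphi_l(N)\to0 .
\end{multline*}
If $\varphi_l(N)$ is injective, then so is $\varphi_l(N')$. If $\varphi_l(N)$ is surjective, then $\varphi_l(N')$ has the same kernel and cokernel as $\delta_l$, up to isomorphism. In both cases $\varphi_l(N')$ has maximal rank.

Finally, $I_kN'$ is an extension of $I_{k-1}N$ by $L$. The map $\varphi_l$ is injective on both of them, and hence on $I_kN'$. So $N'$ satisfies iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $\Lambda_m/\rad\Lambda_m\cong\K^3$, so $\Lambda_m$ is a bound quiver algebra with three vertices. Its global dimension is at most three. Proposition \ref{prop:main} iii), applied to $d_{m+1}\in C_m$, gives a module of Loewy length at least $m+1$. Hence $\LL(\Lambda_m)\ge m+1$.

By \cite{DR}, an algebra with $n$ simple modules and global dimension at most two has Loewy length at most $2^n-1$. So $\gldim\Lambda_m=3$ for $m\ge7$, and the question has a positive answer for $d\le2$. For $n\ge3$ and $d\ge3$, the algebras $\Lambda_m\times\K^{n-3}$ show that there is no bound.
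\end{proof}

\begin{example}
For $m=2$ the conditions \eqref{eq:num} are satisfied by
\begin{align*}
d_1&=(1,1,1), & y_1(v)&=v_1+v_2-2v_3,\\
d_2&=(5,2,3), & y_2(v)&=v_1+5v_2-5v_3 .
\end{align*}
Let $X_1$ and $X_2$ be the left modules of the two orthogonal pairs. Then $X_2$ is an extension of an $H$-module $T$ with dimension vector $(4,1,2)$ by $X_1$. The map $\varphi_2(T)$ is surjective with one dimensional kernel, and $\varphi_2(X_1)$ is injective with one dimensional cokernel. The extension is chosen so that $\delta_2$ is an isomorphism between these two spaces. For the induced module $F(T)$ we would have $\delta_2=0$, and orthogonality would fail.
\end{example}

\subsection{Future Directions}

Two cases are not covered by our results. First, the proof of Lemma \ref{lem:num} needs a lattice of rank three. We do not know whether the global dimension bounds the Loewy length of non-monomial algebras with two simple modules.

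Second, the number of arrows of $\Lambda_m$ grows with $m$. So Theorem \ref{thmC} does not decide whether the algebras with a fixed quiver and a fixed global dimension $d\ge3$ have bounded dimension. By Theorem \ref{thmB}, a family of unbounded dimension could contain only finitely many monomial algebras.

\end{document}
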